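# How long and how costly a strong equilibrium network can be

Claude

*Autonomous unpublished manuscript*

## Abstract

In the network creation game, players buy links to shorten their distances to one another, and a strong equilibrium is a network that no coalition wants to rebuild. Janus and de Keijzer asked whether such equilibria include trees of arbitrarily high diameter. We show that they do, and we determine the extremal growth rate. The largest diameter of a strong equilibrium on $n$ players is $(1+o(1))\log n/(2\log\varphi)$, where $\varphi$ is the golden ratio. Caterpillars with Fibonacci link counts attain this rate. Long equilibria are nevertheless fairly efficient. The strong price of anarchy, previously known to lie between $3/2$ and $2$, equals neither endpoint. It is at most $13/8$ for every population and link price, and equilibria at prices near $11n/6$ show that it is at least $139/92$. Its exact value remains open.

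## 1 Introduction

A network can withstand every coalition and still contain very long paths. Shortening a path requires the consent of the players who own its links, and a player who releases a link moves farther from everyone behind it. We show that this conflict can sustain a diameter that grows with the population. It can do so only if the groups along the path shrink quickly, so the long part of the network holds few players and adds little to social cost.

Consider the game of Fabrikant et al. (2003). Each of $n$ players pays $\alpha$ per link that she buys, plus the sum of her distances to the others. A coalition may revise all of its members' purchases at once. For example, place four players on a path, let each of the first three buy the link to her successor, and attach leaves so that the four players buy $2$, $8$, $3$, and $1$ links. The resulting tree has fifteen players and diameter five. The third player would like to move closer to the front, but the second would lose more from releasing her than any rearrangement of the tail could repay. When links are expensive, this tree is a strong equilibrium.

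The example extends to every length, with alternate Fibonacci numbers as link counts. Our first result shows that this family is asymptotically the longest possible. One coalition forces the groups along a path to shrink at rate $\varphi^2$, where $\varphi=(1+\sqrt5)/2$. A second coalition, with five members, prevents two arms of a tree from shrinking slowly over the same range of sizes.

Our second result concerns the strong price of anarchy, the worst ratio of equilibrium cost to optimal cost. We lower the upper bound from $2$ to $13/8$ and raise the lower bound from $3/2$ to $139/92$. The remaining interval is less than a quarter as long as before, but we do not close it.

### 1.1 Related literature

Andelman, Feldman, and Mansour (2009) apply the strong equilibrium of Aumann (1959) to network creation. They prove existence for $\alpha\ge2$ and bound the strong price of anarchy by $2$, comparing equilibrium costs with deviations in which a coalition builds a star. Proposition 2 below refines that comparison by distributing the cost of connecting outsiders according to what each member can afford.

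The closest work is Janus and de Keijzer (2017). They characterize strong equilibria for $\alpha<2$, prove that every star is a strong equilibrium for $\alpha\geq2$, and construct equilibrium trees of diameter four for $\alpha\ge2n$. Those trees give the lower bound $3/2$. Their open questions include the existence of equilibrium trees of arbitrarily high diameter and the exact strong price of anarchy. We answer the former and narrow the latter. The construction in Section 4.2 modifies their trees of depth two.

Unilateral deviations have been studied more extensively. Centroid arguments bound the diameter of equilibrium trees by $O(\log n)$ (Ehsani et al., 2011; Mihalák and Schlegel, 2012) and control their cost (Bilò and Lenzner, 2020). Parts (a) and (b) of Lemma 2 are standard arguments of this kind. Dippel and Vetta (2024) prove that Nash equilibria are trees when $\alpha>2n$, which is the only external theorem our proofs require. Recent preprints show that the price of anarchy of Nash equilibria is not constant, both for maximum distances (Schlegel, 2026) and for the present game (arXiv:2612.27395).

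## 2 Model

### 2.1 Links, costs, and coalitions

There are $n\ge3$ players and a link price $\alpha>0$. Each player $v$ chooses a set of $k_v$ other players and buys a link to each of them. She *owns* these links, and everyone may use them in both directions. Let $d(u,v)$ be distance in the resulting graph. The cost of $v$ is

$$c(v)=\alpha k_v+D(v),\qquad D(v)=\sum_u d(v,u),$$

and is infinite if the graph is disconnected. Primes denote quantities after a deviation.

**Definition 1 (Strong equilibrium).** A joint change of purchases by a nonempty coalition is *profitable* if it strictly lowers the cost of every member. A profile is a *strong equilibrium* if it admits no profitable deviation.

Every strong equilibrium is a Nash equilibrium. In particular, it is connected and no link is bought twice.

### 2.2 Performance criteria

Social cost is $C=\sum_vc(v)$. A connected graph with $m$ links has $C\ge 2n(n-1)+(\alpha-2)m$. For $\alpha\ge2$, the star is therefore optimal, with cost

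$$C^*=\alpha(n-1)+2(n-1)^2. \tag{2.1}$$

For $\alpha<2$, the complete graph is optimal and $C^*=(1+\alpha/2)n(n-1)$.

**Definition 2 (Worst cases).** Let $\operatorname{diam}(n)$ be the largest diameter of a strong equilibrium on $n$ players, over all prices. The *strong price of anarchy*, $\operatorname{SPoA}$, is the supremum of $C/C^*$ over all populations, prices, and strong equilibria.

We use the following published result.

**Tree theorem (Dippel and Vetta, 2024).** *If $\alpha>2n$, the graph of every Nash equilibrium is a tree.*

### 2.3 Equilibrium trees

Call a deviation a *rewiring* if no member buys more links than before. For distinct vertices of a tree, put $\varepsilon(u,v)=1$ if $u$ owns the first link on the path from $u$ to $v$, and $\varepsilon(u,v)=0$ otherwise.

**Lemma 1 (Ownership accounting).** *In a tree whose links are each bought once,*

$$D(v)=n-1+\sum_{u\ne v}\big[k_u\,d(u,v)-\varepsilon(u,v)\big]. \tag{2.2}$$

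*A profitable rewiring of such a tree produces another such tree with the same numbers $k_u$.*

We call the bracket in (2.2) the *term of $u$* in $D(v)$. Players who own no links have term zero.

A *centroid* of a tree is a vertex that minimizes the sum of distances. Equivalently, its removal leaves no component with more than half of the vertices. Root a tree at a centroid $r$. Write $T_v$ for the subtree at $v$ and $n_v=|T_v|$. A *branch* is the subtree at a child of $r$, and it is *self-attached* if that child owns her link to $r$. A vertex other than $r$ is *inner* if it has a child. An inner vertex is *sponsored* if its parent owns the link to it.

**Lemma 2 (Structure of equilibrium trees).** *Every strong equilibrium tree has the following properties.*

- *(a) Every link not incident to $r$ is owned by the parent.*
- *(b) If $v$ is sponsored, each child $w$ of $v$ has $n_w\le n_v/2$.*
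- *(c) The root remains a centroid when any set of self-attached branches is deleted.*
- *(d) No three sponsored vertices have pairwise disjoint subtrees.*

Part (d) reflects a simple trade. Three sponsored vertices each hand one leaf to their parents. Each loses one unit of distance on its own leaf and gains one on each of the other two. Appendix A proves both lemmas.

## 3 Link trades and the largest diameter

The example in the introduction belongs to a family in which every owner on a path is just unwilling to release her successor. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers.

**Proposition 1 (Fibonacci caterpillars).** *Let $d\ge3$, $n\ge F_{2d-3}+2$, and $\alpha\ge(d-1)n$. There is a strong equilibrium on $n$ players whose graph is a tree of diameter $d$.*

The price rules out additional purchases. By Lemma 1, a player who releases her successor loses roughly the successor's link count. The Fibonacci identity makes that loss cover everything she could gain from the remaining tail. Appendix B gives the construction.

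**Theorem 1 (Exact asymptotic diameter).** *As $n\to\infty$,*

$$\operatorname{diam}(n)=\frac{\log n}{2\log\varphi}+O\!\left(\frac{\log n}{\log\log n}\right).$$

A longest path has two arms, so one might expect two Fibonacci tails to double the diameter. They cannot, because owners on different arms can trade. Each lets a group move toward the center and is compensated by the approach of the other's group. A smaller subtree, placed at a suitable height, balances the exchange. Appendix C shows that the two arms together are then asymptotically no longer than one Fibonacci tail.

**Corollary 1 (Diameter at a given price).** *For $n\ge4$ and $\alpha\ge2n$, the largest diameter of a strong equilibrium is $\Theta(\min\{\alpha/n,\log n\})$.*

## 4 Bounds on the strong price of anarchy

Equilibrium trees can be long, but their cost depends on typical distances. We bound that cost by one argument at low prices and another at high prices.

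### 4.1 Upper bound

**Proposition 2 (Coalition budget).** *For $\alpha\ge2$, every strong equilibrium satisfies*

$$C\le 2\alpha(n-1)+2(n-1)^2+\tfrac12(n-2)(n-3). \tag{4.1}$$

High-cost players would like to form a star, but they must also connect those who decline to join. Each member can pay for a certain number of outsiders and still gain. In equilibrium these budgets must fall short, and the shortfall bounds total cost. The argument makes no assumption about the equilibrium graph.

**Proposition 3 (Average distance in trees).** *At any price, every strong equilibrium tree satisfies*

$$\sum_vD(v)\le\tfrac92(n-1)^2. \tag{4.2}$$

The inner vertices can flatten a tree to depth two without buying additional links. This move fails only if one branch accounts for a large part of the excess depth. Lemma 2 limits how much such a branch can add to total distance.

**Theorem 2 (Upper bound).** *For every $n\ge3$ and $\alpha>0$, every strong equilibrium satisfies $C\le\frac{13}{8}C^*$.*

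Appendix D proves the three statements.

### 4.2 Lower bound

At prices below $2n$, the leaves of a large, evenly branched tree of depth two would all buy links to one center. A few large hubs can stop this deviation. Their leaves are already close to many players and decline to join, which removes the gain for the others.

For a large integer $M$, put $h=\lfloor M^2/9\rfloor$, and let $q$ be an integer with $M^{3/2}\le q\le2M^{3/2}$. Form the following tree.

| Player | Links bought |
|---|---|
| Root $r$ | to $x$, to $y$, and to $q$ leaves |
| Large hubs $x$ and $y$ | to $h$ leaves each |
| Large hub $z$ | to $r$ and to $h$ leaves |
| Each of $M$ small hubs | to $r$ and to $M$ leaves |

The sets of leaves are disjoint, and leaves buy nothing. Every sufficiently large $n$ arises for some $M$ and $q$.

**Theorem 3 (Lower bound).** *Fix $\delta>0$. For all sufficiently large $M$, this tree is a strong equilibrium whenever $\alpha\ge(11/6+\delta)n$. Consequently,*

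$$\operatorname{SPoA}\ge\frac{139}{92}>\frac32 .$$

The leaves of the large hubs make up a quarter of the population. A new center can afford links to only a third of them. A typical deviator's average distance therefore falls from about $4$ to no less than about $2+1/6$. Appendix E treats all coalitions, including those that use several centers or create cycles.

## 5 Implications and the remaining gap

Coalitional stability restricts typical distances much more than extreme ones. The average distance in a strong equilibrium tree is always below $9/2$, whereas its diameter can be about $0.72\log_2n$.

For social cost, Theorems 2 and 3 give

$$1.5108<\operatorname{SPoA}\le1.625 .$$

We do not claim that either bound is tight. The upper bound is reached in our estimates only at prices near $2n$, where Proposition 2 hands over to the tree theorem.

# Appendices

We repeatedly use one elementary fact. If $uv$ is a link of a tree on $n$ vertices and the side containing $v$ has $m$ vertices, then $D(v)-D(u)=n-2m$. We also use that any player whose purchases change belongs to the deviating coalition.

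## A Ownership and equilibrium trees

*Proof of Lemma 1.* Root the tree at $v$. Then $D(v)$ is the sum, over links, of the distance from $v$ to the farther endpoint. For a link owned by $u$, this distance is $d(u,v)+1$, unless the link is the first one from $u$ toward $v$, in which case it is $d(u,v)$. Summing and using $\sum_uk_u=n-1$ gives (2.2).

A profitable deviation leaves the graph connected, which requires $n-1$ distinct links. In a rewiring no $k_u$ rises, so none can fall and no link can be bought twice. ∎

*Proof of Lemma 2.* (a) Suppose $v$ owns the link to her parent $u\ne r$. Moving it to the parent of $u$ changes $D(v)$ by $(n_u-n_v)-(n-n_u)$. This is negative because $n_u\le n/2$.

(b) Moving the parent's link from $v$ to $w$ changes the parent's distance sum by $n_v-2n_w$.

(c) Otherwise the top vertices of the deleted branches jointly move their links from $r$ to a centroid of the remaining tree. Distances among deleted vertices do not change. Each member's total distance to the remaining tree strictly falls.

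(d) Suppose there are three such vertices. Replace each by a deepest inner vertex in its subtree, which is sponsored by (a). We obtain sponsored vertices $v_1,v_2,v_3$ whose children are all leaves. Let $p_i$ be the parent of $v_i$ and $\ell_i$ a child. The parents may coincide, but no $p_j$ is a $v_i$.

Let $v_i$ replace her link to $\ell_i$ by a link to $p_i$, and let $p_i$ replace her link to $v_i$ by a link to $\ell_i$. The only change in the graph is that each $\ell_i$ moves from $v_i$ to $p_i$. Every $p_i$ gains $3$, and every $v_i$ gains $1$. ∎

## B Fibonacci caterpillars

*Proof of Proposition 1.* Put $p=d-2$. Take a path $x_0,\dots,x_p$ in which $x_{j-1}$ owns the link to $x_j$. Attach leaves, with each leaf's link owned by its neighbor on the path, so that $x_j$ owns $k_j$ links in total, where

$$k_0=n-F_{2p+1}\ge2,\qquad k_j=F_{2(p-j)+2}\quad(1\le j\le p).$$

Since $F_2+F_4+\dots+F_{2p}=F_{2p+1}-1$, the tree has $n$ vertices. Both $x_0$ and $x_p$ have a leaf, so its diameter is $d$.

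For $i\ge0$,

$$F_{2i+2}=\sum_{l=0}^{i-1}(i-l)F_{2l+2}+i+1.$$

Indeed, the two sides agree at $i=0,1$, and both have second difference $F_{2i+2}$ at every $i\ge1$. Hence

$$k_j=\sum_{l>j}(l-j)k_l+(p-j+1)\qquad(1\le j\le p). \tag{B.1}$$

No player can reduce her distance sum by more than $(d-1)(n-1)<\alpha$. A profitable deviation must therefore be a rewiring, and Lemma 1 applies. There are three cases.

*Some path link is absent.* Let $x_{j-1}x_j$ be the first absent link. Then $x_{j-1}$ is a member. Consider the terms in $D(x_{j-1})$. For $l<j-1$, the distance to $x_l$ is unchanged and $\varepsilon(x_l,x_{j-1})$ was $1$, so the term of $x_l$ does not fall. The term of $x_j$ rises by at least $k_j-1$. For $l>j$, the distance was $l-j+1$ and is still at least $1$, so the term falls by at most $(l-j)k_l+1$. By (B.1), $x_{j-1}$ does not gain.

*All path links are present, but some change owner.* Take the largest $j$ for which $x_j$ now owns $x_{j-1}x_j$. Then $x_j$ is a member. Distances along the path are unchanged. In $D(x_j)$, the term of $x_{j-1}$ rises by $1$, earlier terms do not fall, and later terms are unchanged. Thus $x_j$ loses.

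*All path links keep their owners.* By (2.2), no $x_j$ gains, so no $x_j$ is a member. The profile is then unchanged. ∎

## C The diameter upper bound

### C.1 Reduction to trees

If all players form a star in which the leaves buy the links, nobody pays more than $\alpha+2n-3$. Hence some player $u$ in a strong equilibrium has $D(u)\le\alpha+2n$. Any other player $v$ can add a link to $u$, so $D(v)\le\alpha+n+D(u)\le2\alpha+3n$. The triangle inequality gives $n\,d(v,w)\le D(v)+D(w)$. Every strong equilibrium therefore has

$$\text{diameter}\le4\alpha/n+6. \tag{C.1}$$

This is at most $14$ when $\alpha\le2n$. By the tree theorem, it remains to treat trees.

Root a strong equilibrium tree at a centroid. A longest path consists of two descending arms $x_0,x_1,\dots,x_k$ and $y_0,y_1,\dots,y_l$ with $x_0=y_0$. Put $X_i=n_{x_i}$ and $Y_j=n_{y_j}$. By Lemma 2(a) and (b),

$$X_{i+1}\le X_i/2,\qquad X_i\le2^{1-i}n\qquad(i\ge2), \tag{C.2}$$

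wherever the terms are defined. The same bounds hold for $Y$. Write $a_i=X_i-X_{i+1}$, with $X_{k+1}=0$. This is the size of the block consisting of $x_i$ and her subtrees off the arm.

### C.2 Decay along one arm

**Lemma C.1 (Golden decay).** *If $i\ge4$ and $i+m\le k$, then $X_i\ge\varphi^{2m-1}X_{i+m}$. The same holds for $Y$.*

*Proof.* For $4\le i<k$, consider the following rewiring.

- Player $x_i$ replaces her link to $x_{i+1}$ by a link to $x_{i-2}$.
- Each $x_t$ with $i<t<k$ replaces her link to $x_{t+1}$ by a link to $x_{i-1}$.
- Player $x_{i-1}$ replaces her link to $x_i$ by a link to $x_k$.

Each of $x_i,\dots,x_{k-1}$ moves at least one step closer to every vertex outside $T_{x_{i-1}}$. Any two of $x_{i-1},\dots,x_k$ are now within distance $3$, so her distance to a vertex inside $T_{x_{i-1}}$ rises by at most $2$. Since $X_{i-1}\le n/4$, these members gain.

The distance sum of $x_{i-1}$ changes by

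$$a_i-\sum_{t>i}(t-i)a_t=a_i-S_i,\qquad S_i=\sum_{t>i}X_t.$$

Equilibrium thus requires $X_i\ge X_{i+1}+S_i$. Put $V_i=\varphi X_i+S_i$. Using $\varphi^2=\varphi+1$ and $S_i=X_{i+1}+S_{i+1}$, we obtain

$$V_i\ge\varphi X_{i+1}+\varphi^2S_i=\varphi^3X_{i+1}+\varphi^2S_{i+1}=\varphi^2V_{i+1}.$$

By (C.2), $S_i\le X_i$, so $\varphi X_i\le V_i\le\varphi^2X_i$. Iterating gives the claim. ∎

### C.3 Trade between two arms

Fix an integer $R\ge3$. Call an index $i$ *admissible* if $2R^2\le i<k$ and $X_{i+1}\ge R^3$. Call it *slow* if, in addition, $X_i\le RX_{i+1}$. Use the same definitions on the other arm.

**Lemma C.2 (Separation of scales).** *If $i$ is slow on the first arm and $j$ is slow on the second, then $[X_{i+1},X_i]$ and $[Y_{j+1},Y_j]$ are disjoint.*

*Proof.* Suppose they meet. By symmetry, assume $X_i\le Y_j$. Then $Y_{j+1}\le X_i$, so $Y_j\le R^2X_{i+1}$. Also $Y_j-a_i\ge X_{i+1}$. There is therefore an integer $s$ with $1\le s\le R^2$ such that

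$$\rho=Y_j-a_i-sX_{i+1}\qquad\text{satisfies}\qquad|\rho|\le X_{i+1}/2.$$

By Lemma 2(b), $x_{i+1}$ has at least two children. If two of them were inner, they and $y_j$ would violate Lemma 2(d). Thus $x_{i+1}$ has a leaf child $\ell$. Likewise, $y_j$ has a leaf child $\ell'$. Consider this rewiring.

| Member | Drops the link to | Buys a link to |
|---|---|---|
| $x_{i-1}$ | $x_i$ | $\ell$ |
| $x_i$ | $x_{i+1}$ | $x_{i-2}$ |
| $x_{i+1}$ | $\ell$ | $x_{i-1-s}$ |
| $y_{j-1}$ | $y_j$ | $\ell'$ |
| $y_j$ | $\ell'$ | $y_{j-2}$ |

First compute as if $\ell$ and $\ell'$ stayed attached to their former parents. The distance sums of $x_{i-1}$ and $y_{j-1}$ would change by

$$a_i+(s-1)X_{i+1}-Y_j=-\rho-X_{i+1}$$

and

$$Y_j-a_i-(s+1)X_{i+1}=\rho-X_{i+1},$$

respectively. Both changes are at most $-R^3/2$. The actual positions of the two leaves add at most $(s+1)+2\le R^2+3<R^3/2$. Hence both players gain.

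Let $E=T_{x_{i-s}}\cup T_{y_{j-1}}$, taken in the original tree. By (C.2), $|E|\le2^{2-R^2}n$. Each of the other three members moves at least one step closer to every vertex outside $E$. The endpoints of the five dropped links are now at distances $2$, $s+1$, $s+2$, $2$, and $3$, so no distance rises by more than $2s+5$. Each of these members therefore gains at least

$$n-(2R^2+6)|E|\ge n\left[1-(2R^2+6)2^{2-R^2}\right]>0.$$

The deviation is profitable, a contradiction. ∎

### C.4 Counting the scales

*Proof of Theorem 1.* By (C.2), each arm has $O(R^2)$ indices that are not admissible. Each arm has at most $\log n/\log R$ admissible indices that are not slow. The admissible indices on an arm are consecutive, so the slow indices of the two arms form $b\le2+2\log n/\log R$ maximal runs.

A run $i,\dots,i+m-1$ covers the interval $[X_{i+m},X_i]$. By Lemma C.1, this interval has logarithmic length at least $(2m-1)\log\varphi$. Intervals of different runs on one arm are disjoint, and Lemma C.2 gives disjointness across arms. They all lie in $[1,n]$. The total number $t$ of slow indices thus satisfies $(2t-b)\log\varphi\le\log n$. It follows that

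$$k+l\le\frac{\log n}{2\log\varphi}+O\!\left(R^2+\frac{\log n}{\log R}\right).$$

Taking $R=\lfloor(\log n)^{1/3}\rfloor$ proves the upper bound. Since $F_m\le\varphi^{m-1}$, Proposition 1 gives $\operatorname{diam}(n)\ge\log n/(2\log\varphi)-O(1)$. ∎

*Proof of Corollary 1.* The upper bound follows from (C.1) and Theorem 1. For the lower bound, take the largest $d$ allowed by Proposition 1. ∎

## D The cost upper bound

### D.1 Coalition budgets

*Proof of Proposition 2.* Label the players so that their equilibrium costs satisfy $c_1\le\dots\le c_n$. Put $L_j=2n-3+\max\{j-1,0\}$. We show that

$$C\le n\alpha+\sum_{i=0}^{n-1}L_i+(\alpha-2)(n-2). \tag{D.1}$$

Since $\sum_{i=0}^{n-1}L_i=n(2n-3)+(n-1)(n-2)/2$, this is (4.1).

If $c_i\le\alpha+L_{i-1}$ for all $i$, then (D.1) is immediate. Otherwise let $j$ be the least index in $\{0,\dots,n-1\}$ with $c_{j+1}>\alpha+L_j$. If $j=0$, all players gain by forming a star in which the leaves buy the links. Thus $j\ge1$.

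Let the coalition $\{j+1,\dots,n\}$ discard its links and rebuild as follows. Player $n$ buys a link to player $1$, and every other member buys a link to player $n$. The remaining $j-1$ outsiders are divided among the members, and member $i$ buys links to the $t_i$ outsiders assigned to her.

A member $i\ne n$ then has distance sum at most

$$1+2(n-j-2)+2+t_i+3(j-1-t_i)=L_j-2t_i.$$

Player $n$ has distance sum at most

$$(n-j-1)+1+t_n+2(j-1-t_n)=L_j-(n-2)-t_n.$$

The new cost of member $i$ is therefore at most $f_i(t_i)$, where

$$f_i(t)=\alpha+L_j+(\alpha-1)t-(n-2)\mathbf 1\{i=n\}.$$

We have $f_i(0)<c_i$. Let $b_i\ge0$ be the largest integer with $f_i(b_i)<c_i$. If $\sum_{i>j}b_i\ge j-1$, the outsiders can be assigned so that every member gains. Hence $\sum_{i>j}b_i\le j-2$, or equivalently $\sum_{i>j}(b_i+1)\le n-2$.

For $i\le j$, minimality of $j$ gives $c_i\le\alpha+L_{i-1}$. For $i>j$, we have $c_i\le f_i(b_i+1)$ and $L_j\le L_{i-1}$. Summing these bounds gives (D.1). ∎

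### D.2 Flattening a tree

*Proof of Proposition 3.* Root the tree at a centroid $r$. Put $N=n-1$ and $m_v=n_v-1$, and let $e_v$ be the number of children of $v$. Call a vertex *deep* if its depth is at least two. Let $\lambda$ be the number of deep leaves, and let $\Delta$ be the sum of $n_v$ over deep inner vertices. Then

$$D(r)=\sum_{v\ne r}n_v=N+\lambda+\Delta\le2N-e_r+\Delta.$$

Counting the paths through each link gives

$$\frac12\sum_vD(v)=\sum_{v\ne r}n_v(N-m_v)\le2N^2+Q,\qquad Q=N(\Delta-e_r)-\sum_{v\ne r}m_v^2.$$

It suffices to show $Q\le N^2/4$. This is clear if $\Delta=0$, so assume that there is a deep inner vertex.

Let $g_v=m_v-e_v$ count the descendants of $v$ at distance at least two from her. Choose an inner vertex $u$ of depth one that maximizes $g_u$, and write $g=g_u\ge1$. We claim that

$$\Delta\le2g. \tag{D.2}$$

Let all inner vertices rewire. Each deep inner vertex $v$ buys a link to $r$ and links to $e_v-1$ deep leaves. Each inner vertex $v$ of depth one stays attached to $r$ as before and buys links to $e_v$ deep leaves. These numbers sum to $\lambda$, so each deep leaf can be assigned exactly once. By Lemma 2(a), nobody's link count changes. The new tree has $D'(r)=N+\lambda=D(r)-\Delta$.

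For a member $v$ of depth one,

$$D'(v)-D(v)=-\Delta+2n_v-2(e_v+1)=-\Delta+2g_v\le-\Delta+2g.$$

For a deep member $v$, we have $D(v)\ge D(r)+n-2n_v$, since every subtree below the root has at most $n/2$ vertices. Also $D'(v)=D'(r)+n-2e_v$. Hence

$$D'(v)-D(v)\le-\Delta+2(n_v-e_v)\le-\Delta+2m_v\le-\Delta+2g.$$

The last step holds because every proper descendant of $v$ is at distance at least two from her ancestor of depth one. If $\Delta>2g$, all members gain. This proves (D.2).

Let $q$ be the number of leaves to which $r$ buys a link. Since $g\ge1$, the vertex $u$ has an inner child. Note also that $g\le m_u$. There are three cases.

*Case 1: no child of $r$ other than $u$ is sponsored.* Delete every self-attached branch other than $T_u$. Lemma 2(c) gives $m_u\le q\le e_r$. Thus $\Delta-e_r\le m_u$, and $Q\le Nm_u-m_u^2\le N^2/4$.

In the remaining cases, $r$ has a sponsored child $y\ne u$. By Lemma 2(d), $y$ is unique and $u$ has exactly one inner child $w$. In particular, $g=m_w$.

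*Case 2: $u$ is sponsored.* Lemma 2(b) gives $2m_w\le m_u$. Again $Q\le Nm_u-m_u^2\le N^2/4$.

*Case 3: $T_u$ is self-attached.* Deleting all self-attached branches gives $m_y\le q$. Deleting all of them except $T_u$ gives $m_u\le q+1+m_y$. Since $e_r\ge q+1$,

$$e_r\ge\max\{m_y,\;m_u-m_y\}\ge\frac{2m_u-m_y}{3}.$$

Using (D.2) and $m_w\le m_u$, we obtain $\Delta-e_r\le(2m_u+2m_w+m_y)/3$. Maximizing each quadratic separately yields

$$Q\le\left(\tfrac{2N}3m_u-m_u^2\right)+\left(\tfrac{2N}3m_w-m_w^2\right)+\left(\tfrac N3m_y-m_y^2\right)\le\frac{N^2}9+\frac{N^2}9+\frac{N^2}{36}=\frac{N^2}4.\qquad∎$$

### D.3 Combining the price ranges

*Proof of Theorem 2.* If $\alpha<1$, every equilibrium is complete and optimal. If $1\le\alpha<2$, every equilibrium has diameter at most two, since a link to a more distant vertex would be profitable. Then $C\le2n(n-1)$ and $C/C^*\le4/3$, as observed by Fabrikant et al. (2003).

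Let $2\le\alpha\le2n$. By (2.1) and (4.1),

$$8C-13C^*\le3\alpha(n-1)-10(n-1)^2+4(n-2)(n-3)\le14-6n<0.$$

Finally, let $\alpha>2n$. The equilibrium is a tree, so (4.2) gives

$$\frac{C}{C^*}\le\frac{\alpha+\frac92(n-1)}{\alpha+2(n-1)}\le\frac{13}8.\qquad∎$$

## E Proof of the lower bound

Consider the tree of Section 4.2. All asymptotic statements refer to $M\to\infty$ with $\delta$ fixed. We have

$$h=\left(\tfrac1{12}+o(1)\right)n,\qquad M^2=\left(\tfrac34+o(1)\right)n,\qquad M=o(q),\qquad q=o(n).$$

The words *root*, *hub*, and *leaf* always refer to the original tree.

### E.1 Rewirings

Suppose a rewiring is profitable, and apply Lemma 1. Only the root and the hubs have nonzero terms. Among these players, the original values of $\varepsilon$ are as follows.

- If $u$ is $z$ or a small hub, then $\varepsilon(u,v)=1$.
- If $u\in\{x,y\}$, then $\varepsilon(u,v)=0$.
- We have $\varepsilon(r,v)=1$ exactly when $v\in\{x,y\}$.

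*The root is a member.* In $D(r)$, only the terms of $x$ and $y$ can fall, each by at most $1$. If some hub is no longer adjacent to $r$, its term rises by at least $M$, and $r$ loses. Thus all hubs remain adjacent to $r$. For $r$ to gain, one of $x,y$, say $x$, must now own her link to $r$, and is therefore a member. In $D(x)$, the term of $r$ rises by $1$, the term of $y$ falls by at most $1$, and no other term falls. So $x$ does not gain.

*The root is not a member.* Her links remain in place. If all hubs are still adjacent to $r$, then no term in any hub's distance sum falls. No hub is then a member, and the profile is unchanged.

Otherwise, root the new tree at $r$ and let $w$ be a deepest hub. She is neither $x$ nor $y$, and she has dropped her link to $r$, so she is a member. The only hub that can be adjacent to $w$ is her parent. The terms in $D(w)$ change as follows.

- The term of $r$ rises by at least $k_r-1=q+1$.
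- If her parent is a hub, its term falls by at most $h+1$.
- One of $x,y$ is not her ancestor. It is at distance at least $3$, so its term rises by at least $h-1$.
- The term of the other of $x,y$ falls by at most $1$, unless that hub is her parent.

No other term falls. Hence $D'(w)-D(w)\ge q-2>0$, a contradiction.

### E.2 Deviations with additional purchases

Suppose a profitable deviation has a *buyer*, meaning a member who owns more links than before. Every original distance sum is at most $4n$, and $2\alpha>3n+1$. Each buyer therefore adds exactly one link. The new graph is connected and has fewer than $2n$ links.

Let $\operatorname{far}(v)$ count the vertices at distance at least three from $v$ in the new graph. Every buyer satisfies

$$2(n-1)-\deg'(v)+\operatorname{far}(v)\le D'(v)<D(v)-\left(\tfrac{11}6+\delta\right)n. \tag{E.1}$$

A leaf of a large hub has $D(v)\le4n-2h$. If she is a buyer, (E.1) forces $\deg'(v)\ge\delta n/2$. There are only $O(1)$ such buyers. The root and the hubs have $D(v)\le3n$, so a buyer among them has degree greater than $5n/6-2$.

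Let $B$ be the set of leaves that are buyers, and let $Z$ be the set of all other leaves. Vertices of $Z$ still own no links, and

$$|Z|=n-|B|-o(n),\qquad |Z|\ge\left(\tfrac14-o(1)\right)n. \tag{E.2}$$

For $v\in B$, let $a(v)$, $b(v)$, and $e(v)$ count her new neighbors among the large hubs, the small hubs, and $B$, respectively. A vertex of $Z$ within distance two of $v$ is the endpoint of a link owned by $v$ or by one of her neighbors. The number of such vertices is at most

$$1+(q+3)+a(v)(h+2)+b(v)(M+2)+e(v).$$

Also $\deg'(v)\le e(v)+M+5$. Substituting both bounds and $D(v)\le4n$ into (E.1) gives, for large $M$,

$$\frac{|Z|}n<\frac16-\frac\delta2+\frac{a(v)}{12}+\frac{3b(v)}{4M}+\frac{2e(v)}n\qquad(v\in B). \tag{E.3}$$

*Case 1: $|B|\ge n/3$.* A vertex of $B$ owns only one link, so $a(v)\ge2$ requires a link bought by a large hub. At most $3(h+2)$ vertices of $B$ have such a link. At least $n/13$ vertices of $B$ therefore have $a(v)\le1$, and one of them has degree at most $52$. For that vertex, (E.3) gives $|Z|/n<1/4-\delta/2+o(1)$. This contradicts (E.2).

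*Case 2: $|B|<n/3$.* The root and the hubs have degree at most $h+2+|B|+M+4<5n/6-2$, so none is a buyer. Thus $B$ is nonempty, and the new graph has at most $n-1+|B|$ links. It consists of a spanning tree and at most $|B|$ further links. Every nonempty vertex set $S$ therefore spans at most $|S|-1+|B|$ links. In particular,

$$\sum_{v\in B}b(v)\le M+2|B|,\qquad\sum_{v\in B}e(v)\le4|B|. \tag{E.4}$$

Since $|Z|\ge(2/3-o(1))n$ and $a(v)\le3$, inequality (E.3) gives

$$\frac{3b(v)}{4M}+\frac{2e(v)}n>\frac14\qquad(v\in B).$$

Summing and applying (E.4) yields $|B|(1/4-o(1))<3/4$, so $|B|\le3$. Now $|Z|=(1-o(1))n$ and $e(v)\le2$. A second application of (E.3) gives $b(v)>7M/9$ for every $v\in B$. By (E.4), $B$ consists of a single vertex $v$.

The new graph consequently has at most one cycle, and at most one player owns fewer links than before. Each of $r,x,y,z$ has at most two common neighbors with $v$. The small hubs span at most $M$ links, so at most $M/2$ of them are adjacent to four or more small hubs.

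Since $7M/9>M/2+9$ for large $M$, there is a small hub $w$ adjacent to $v$ with three properties. She owns as many links as before, she is adjacent to none of $r,x,y,z$, and she is adjacent to at most three small hubs. She has dropped her link to $r$, so she is a member.

At most $4(M+1)+1$ vertices of $Z$ lie within distance two of $w$, and only $M+5$ vertices lie outside $Z$. Hence

$$D'(w)\ge3n-O(M)>3n-q\ge D(w).$$

Player $w$ loses, a contradiction. The tree is a strong equilibrium.

### E.3 Social cost

Count the paths through the links to leaves, to small hubs, and to large hubs. This gives

$$\sum_vD(v)=2\left(1+\frac34+3\cdot\frac1{12}\cdot\frac{11}{12}+o(1)\right)n^2=\left(\frac{95}{24}+o(1)\right)n^2.$$

At $\alpha=(11/6+\delta)n$, therefore,

$$\frac C{C^*}\longrightarrow\frac{11/6+\delta+95/24}{11/6+\delta+2}.$$

Letting $\delta$ tend to zero gives $\operatorname{SPoA}\ge139/92$ and completes the proof of Theorem 3. ∎
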